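# A short proof of Han's oracle theorem for hierarchical priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han proved that, in a locally Gaussian experiment, the posterior under a hierarchical prior contracts at an oracle rate, avoids overly large models, and has a mean satisfying an oracle inequality. We give a short, self-contained proof of all three statements, with slightly weaker hypotheses and a stronger tail bound. The proof constructs no tests, works under the true distribution throughout, and does not separate overfitting from underfitting. Its main step is one application of the Cauchy–Schwarz inequality. For models with several indices, one of Han's hypotheses must be read as his proof uses it; we show that the theorem is false under the coordinatewise reading.

## 1. Previous work and contribution

The result in question is Theorem 2.3 of Han [4]. The only proof of it that I know is the original one, which follows the testing method of [2, 3]. It builds local likelihood ratio tests and combines them, first within a model and then over all large models. It proves contraction under an approximation to the true distribution, separately for overfitting and underfitting models. Finally it changes measure back to the truth.

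An alternative to testing is to sum fractional moments of integrated likelihoods over small cells. This idea is due to Walker [8] and was developed in [9, 10, 11]. The difficulty is to bound these moments, which involve *mixtures*, whereas Han's hypothesis controls only *pairs* of distributions. Xing [10] takes such a bound as an assumption and verifies it using tests, convexity of a Hellinger-type metric, or Markov structure. Jiang [5, Proposition 1] needs divergence bounds over convex sets of densities, and his proof uses minimax tests. Other test-free results concern tempered posteriors [1], or asymptotic rates under different hypotheses [6].

The contribution here is to bound the mixture moment directly from Han's pairwise hypothesis, in the single inequality (5) below, and to combine this with the choice of a single model as a sieve. Inequality (5) is a mixed-order form of the weak triangle inequality for Rényi divergences (compare [7, Proposition 11]). The negative-moment bound on the denominator is known (see [5, (15)]), and the decomposition into shells is standard.

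| Step in [4] | Here |
|---|---|
| Local tests, from three deviation bounds and a truncation (Lemma 2.1) | Inequality (5) |
| Tests combined within and across models (Lemma A.4, Proposition A.2) | One geometric series in one model |
| Overfitting and underfitting cases (Propositions A.2, A.3) | No distinction |
| Change of measure and Bernstein's inequality (Lemmas A.1, A.6) | Not needed |
| Denominator bound (Lemma A.5) | Jensen's and Markov's inequalities |

The whole proof is in Section 3 and uses no result from the literature beyond elementary inequalities.

## 2. The theorem

We fix the sample size $n$ and absorb it into the notation. In terms of [4],
$$d=\sqrt n\,d_n,\qquad D_m=n\delta_{n,m}^2,\qquad \eta=nd_0^2 .$$

Let $\{P_f:f\in\mathcal F\}$ have densities $p_f$, and let $d\ge0$ be symmetric and satisfy the triangle inequality on $\mathcal F$. We observe $X\sim P_{f_0}$, where $f_0\in\mathcal F$, and write $\mathbb P,\mathbb E$ for probability and expectation under this law. The usual measurability assumptions are in force.

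Models $\mathcal F_k\subset\mathcal F$ are indexed by $k\in\mathbb N^q$ and increase in the coordinatewise order. They need not contain $f_0$. Let $\mathcal M=\{k:a\le k\le b\}$ be a rectangle, where coordinates of $b$ may be infinite. We adopt Han's convention $\mathcal F_k=\mathcal F_{k\wedge b}$. The prior is
$$\Pi=\sum_k\lambda(k)\Pi_k,\qquad \Pi_k(\mathcal F_k)=1 .$$
For each $m\in\mathcal M$ fix $f_m\in\mathcal F_m$, for instance a best approximation to $f_0$, and put
$$R_m=\max\{d^2(f_0,f_m),\,D_m,\,\eta\}.$$

**(A) Local Gaussianity.** There are $c_1,c_2,c_3,\kappa_g>0$ and $\kappa_\Gamma\ge0$ such that, for all $f,g\in\mathcal F$, the function $\ell=\log(p_f/p_g)$ satisfies
$$c_2d^2(f,g)-\eta\le P_f\ell\le c_3d^2(f,g)+\eta,$$
$$P_fe^{u(\ell-P_f\ell)}\le c_1e^{\kappa_gu^2d^2(f,g)}\qquad(|u|\le1/\kappa_\Gamma).$$

Set
$$t=\min\{1/\kappa_\Gamma,\ c_2/(4\kappa_g)\}.$$
Han's next hypothesis involves two constants $c_5,c_7$ produced by his testing lemma. We allow any $c_7\in(0,1)$, and any $c_5>0$ up to the value he obtains:
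$$c_5\le\frac{c_2}{16c_3\kappa_\Gamma}\wedge\frac{c_2^2}{64c_3\kappa_g}\wedge\frac14=\frac{tc_2}{16c_3}\wedge\frac14 .$$

**(B1) Local entropy.** For $m\le k$ in $\mathcal M$ and $r>\sqrt{D_k}$, the covering numbers satisfy
$$1+\log\mathcal N\big(c_5r,\{f\in\mathcal F_k:d(f,f_m)\le2r\},d\big)\le c_7D_k/2 .$$

**(B2) Growth.** There are $\mathfrak c,\gamma\ge1$ and $\mathfrak h_0\in[1,\infty]$ such that, for $m\in\mathcal M$, $\alpha\ge c_7/2$ and integers $1\le h\le\mathfrak h_0$,
$$\sum_{k\ge hm}e^{-\alpha D_k}\le2e^{-\alpha hD_m/\mathfrak c^2},\qquad D_{hm}\le\mathfrak c^2h^\gamma D_m .$$

**(C) Prior mass.** For $m\in\mathcal M$,
$$\lambda(m)\ge\tfrac12e^{-2D_m},\qquad \Pi_m\{f:d^2(f,f_m)\le D_m/c_3\}\ge e^{-2D_m}.$$

**(T) Prior tail.** There is an integer $H\ge2$ such that, for every $k=hm$ with $m\in\mathcal M$ and $h\in\mathbb N$,
$$\Pi(\mathcal F\setminus\mathcal F_{Hk})\le2e^{-D_k}.$$

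Han writes the last hypothesis as
$$\sum_{k>\mathfrak hm}\lambda(k)\le2e^{-D_m}\quad\text{for all }m. \tag{T′}$$
For $q=1$, this implies (T) with $H=2\vee\lceil\mathfrak h\rceil$, even if it is imposed only on $\mathcal M$. For $q\ge2$, it implies (T) when "$k>\mathfrak hm$" means "not $k\le\mathfrak hm$". Han's proof of his Proposition A.2 uses it in the form (T). Section 4 shows that the coordinatewise reading is insufficient.

**Theorem.** *There are a constant $C_1$ and an integer $C_3$, depending only on $c_1,c_2,c_3,\kappa_g,\kappa_\Gamma,\mathfrak c,\gamma,H$, with the following property. Suppose (A), (B1), (B2), (C) and (T) hold with $\mathfrak h_0\ge C_3$.*

*(i) For every $m\in\mathcal M$ and every $y\ge R_m$,*
$$\mathbb E\,\Pi\big(d^2(f,f_0)>C_1y\mid X\big)\le4e^{-y}.$$

*(ii) For every $m\in\mathcal M$ with $R_m=D_m$,*
$$\mathbb E\,\Pi\big(f\notin\mathcal F_{C_3m}\mid X\big)\le3e^{-R_m}.$$

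*(iii) If $d(\cdot,f_0)$ is convex, the posterior mean $\hat f$ satisfies*
$$\mathbb E\,d^2(\hat f,f_0)\le2C_1\inf_{m\in\mathcal M}R_m .$$

As in [4], the mean in (iii) is understood in a sense for which Jensen's inequality holds.

Han assumes that $\eta$ is at most a small multiple of $n\varepsilon_{n,m}^2=d^2(f_0,f_m)\vee D_m$, so in his setting $R_m=n\varepsilon_{n,m}^2$. Thus (i) with $y=R_m$, (ii) and (iii) are his three conclusions. The theorem improves on his in three respects:

- His condition $\mathfrak h\ge C_0\mathfrak c^2$ is dropped.
- Part (iii) does not require $\mathfrak h_0=\infty$.
- The squared radius in (i) is linear in the exponent $y$. In his bound (A.3) it grows as the $\gamma$-th power of the exponent.

## 3. Proof

Taking $u=0$ in (A) shows that $c_1\ge1$. Taking $u=\pm t$ and using $\kappa_gt\le c_2/4$ gives, with $A=c_1e^{t\eta}$,
$$P_f(p_f/p_g)^t\le Ae^{t(c_3+c_2/4)d^2(f,g)},\qquad P_f(p_g/p_f)^t\le Ae^{-3tc_2d^2(f,g)/4}. \tag{1}$$

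All Kullback–Leibler divergences are finite, so the $P_f$ are mutually absolutely continuous. Put
$$L_f=\frac{p_f(X)}{p_{f_0}(X)},\qquad Z_B=\int_BL_f\,d\Pi(f),\qquad Z=Z_{\mathcal F}.$$
Then $\Pi(B\mid X)=Z_B/Z$ and $\mathbb EZ_B=\Pi(B)$.

Fix $m\in\mathcal M$ and $y\ge R_m$. By (B1), $y\ge D_m\ge2$. Set
$$x=\beta y,\qquad \beta=6+2(1+1/c_3)(c_3+c_2/4)+(1+\log c_1)/t .$$

### Step 1: the denominator

By (C) and the triangle inequality, the set $V=\{f:d^2(f,f_0)\le2(1+1/c_3)y\}$ has prior mass at least $e^{-5y}$. Jensen's inequality and (1) give
$$\mathbb EZ^{-t}\le\Pi(V)^{-t}\sup_{f\in V}\mathbb EL_f^{-t}\le e^{tx-y}.$$
By Markov's inequality, the event $\Omega=\{Z\ge e^{-x}\}$ satisfies $\mathbb P(\Omega^c)\le e^{-y}$. For every $B$ and $0<s\le1$,
$$\Pi(B\mid X)\le\Pi(B\mid X)^s\le e^xZ_B^s\quad\text{on }\Omega. \tag{2}$$
In particular, taking $s=1$,
$$\mathbb E\,\Pi(B\mid X)\le e^{-y}+e^x\Pi(B). \tag{3}$$

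This already yields (ii). Keeping one term of the sum in (B2) and letting $\alpha\to\infty$, we get
$$D_l\ge hD_k/\mathfrak c^2\qquad(k\in\mathcal M,\ l\ge hk,\ h\in\mathbb N,\ h\le\mathfrak h_0). \tag{4}$$
Take $h=\lceil2\beta\mathfrak c^2\rceil$ and $C_3=Hh$. If $y=R_m=D_m$, then $D_{hm}\ge2x$, so (T) gives $\Pi(\mathcal F\setminus\mathcal F_{C_3m})\le2e^{-2x}$. Now (3) proves (ii).

For (i) we may assume $t\le1$. Indeed, if $t>1$, then $\kappa_g<c_2/4$ and $u=-1$ is allowed in (A). Hence $1=\mathbb EL_f\le c_1e^{\eta-3c_2d^2(f,f_0)/4}$ for every $f$, and the set in (i) is empty for $C_1=2(1+\log c_1)/c_2$.

### Step 2: one cell

Put $s=(1+t)/2\le1$. For any $B\subset\mathcal F$ and $g\in\mathcal F$, Cauchy–Schwarz followed by Jensen's inequality $Z_B^{1+t}\le\int_BL_f^{1+t}\,d\Pi$ gives
$$\boxed{\ (\mathbb EZ_B^s)^2\le\mathbb EL_g^t\cdot\mathbb E\big[Z_B^{1+t}L_g^{-t}\big]\le P_{f_0}(p_g/p_{f_0})^t\int_BP_f(p_f/p_g)^t\,d\Pi(f).\ } \tag{5}$$

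Suppose $B$ is nonempty, has diameter at most $2c_5r$, and lies in $\{f:d(f,f_0)>r/2\}$. Choose $g\in B$. Since $c_5\le1/4$ and $c_3c_5\le c_2/16$, we have $(c_3+c_2/4)(2c_5r)^2\le c_2r^2/8$. By (1), the two factors on the right of (5) are at most $Ae^{-3tc_2r^2/16}$ and $Ae^{tc_2r^2/8}$. As $A\le e^x$, we obtain
$$\mathbb EZ_B^s\le e^{x-tc_2r^2/32}. \tag{6}$$

### Step 3: one model

Let $K=\mathfrak c^4H^\gamma$ and $M=2K^2$. We find a set $S$ with the following property.

> **(S)** $\Pi(S^c)\le2e^{-2x}$, and for every $r>\sqrt{Mx}$ the set $\{f\in S:d(f,f_0)\le r\}$ is a union of at most $e^{Mx}$ sets of diameter at most $2c_5r$.

The set $\{k\in\mathcal M:k\ge m,\ D_k\le2Kx\}$ contains $m$ and is finite by (B2). Choose a maximal element $k$, and put $l=(Hk)\wedge b$ and $S=\mathcal F_l=\mathcal F_{Hk}$. Then $l\in\mathcal M$ and $l\ge k$. By (4) and (B2),
$$D_l\le\mathfrak c^2D_{Hk}\le KD_k\le Mx .$$

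If $l=k$, then $k=b$ and $\Pi(S^c)=0$. Otherwise, maximality gives $D_l>2Kx$. Hence $D_k>2x$, and (T) gives $\Pi(S^c)\le2e^{-2x}$.

If $r>\sqrt{Mx}$, then $r>\sqrt{D_l}$ and $r\ge d(f_0,f_m)$. Thus $d(f,f_0)\le r$ implies $d(f,f_m)\le2r$, and (B1) supplies the covering in (S).

### Step 4: summation

Let $M'=\max\{M,\,8(M+4)/(tc_2)\}$, $C_1=\beta M'$ and $r_j=2^j\sqrt{M'x}$. The set $\{f:d^2(f,f_0)>C_1y\}$ is covered by $S^c$ and the shells
$$\{f\in S:r_j/2<d(f,f_0)\le r_j\},\qquad j\ge1 .$$
By (S), the $j$-th shell is a union of at most $e^{Mx}$ cells to which (6) applies with $r=r_j$. Also $tc_2r_j^2/32\ge j(M+4)x$. Apply (2) with exponent $1$ to $S^c$ and with exponent $s$ to each cell:
$$\begin{aligned}
\mathbb E\,\Pi\big(d^2(f,f_0)>C_1y\mid X\big)
&\le e^{-y}+2e^{-x}+\sum_{j\ge1}e^{(M+2)x-j(M+4)x}\\
&\le e^{-y}+2e^{-x}+\sum_{j\ge1}e^{-2jx}\ \le\ 4e^{-y}.
\end{aligned}$$
This proves (i).

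Finally, Jensen's inequality and integration of (i) give, for every $m\in\mathcal M$,
$$\mathbb E\,d^2(\hat f,f_0)\le\mathbb E\int d^2(f,f_0)\,d\Pi(f\mid X)\le C_1\Big(R_m+\int_{R_m}^\infty4e^{-y}\,dy\Big)\le2C_1R_m .$$
This proves (iii). ∎

## 4. Models with several indices

This section is not needed for the proof above. It explains the form of (T) and treats Han's generic prior for every $q$.

### The coordinatewise reading of (T′) is insufficient

A footnote in [4] defines $>$ coordinatewise. Under that reading, (T′) does not constrain indices such as $(1,N)$, and all three conclusions can fail.

Let $\mathcal F=\ell^2(\mathbb Z)$, with standard basis $(e_j)$ and $d(f,g)=\|f-g\|$. Let $f_0=0$. Observe
$$X_j=\phi(f)_j+\xi_j\quad(j\in\mathbb Z),\qquad \phi(f)=f-2^{-1/2}\|f\|e_0,$$
where the $\xi_j$ are independent standard normal variables. Under $P_f$, the variable $\log(p_f/p_g)$ is normal with variance $v=\|\phi(f)-\phi(g)\|^2$ and mean $v/2$. The map $\phi$ is bi-Lipschitz with constants $1\pm2^{-1/2}$. Therefore (A) holds with absolute constants and $\eta=0$.

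Take $\mathcal M=\mathbb N^2$, $f_m=0$, and
$$\mathcal F_{(i,j)}=\operatorname{span}(e_{-i},\dots,e_j),\qquad D_{(i,j)}=\tau(i+j).$$
For a large constant $\tau$, (B1) follows from the volume bound $(1+4/c_5)^{i+j+1}$. Summing geometric series gives (B2) with $\mathfrak c=\gamma=1$ and $\mathfrak h_0=\infty$.

For $k\ne(1,N)$ let $\lambda(k)=e^{-2D_k}$, and let $\Pi_k$ be the point mass at $0$. Give the remaining weight, which is at least $1/2$, to $(1,N)$. Let $\Pi_{(1,N)}$ put mass $1/2$ at $0$ and mass $1/(2N)$ at each point
$$g_j=\rho(e_0+e_j),\qquad 1\le j\le N,\qquad \rho^2=\tfrac12\log N .$$
Then (C) holds, and so does the coordinatewise version of (T′) for every $\mathfrak h\ge1$. None of the constants depends on $N$.

Since $\phi(g_j)=\rho e_j$, the ratios $L_{g_j}=e^{\rho X_j-\rho^2/2}$ are independent, with mean $1$ and variance at most $\sqrt N$. Their average tends to $1$ in probability as $N\to\infty$. Hence the posterior mass of $\{g_1,\dots,g_N\}$ is at least $1/4-o_{\mathbb P}(1)$, while the mass of any fixed number of these points tends to $0$.

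For each fixed $m$, the expected posterior masses of $\{d^2(f,f_0)>C_1R_m\}$ and $\{f\notin\mathcal F_{C_3m}\}$ therefore have lower limit at least $1/4$. For large $m$ this contradicts any bound $C_2e^{-R_m/C_2}$. Moreover, $\langle\hat f,e_0\rangle\ge\rho(1/4-o_{\mathbb P}(1))$, so the risk of $\hat f$ diverges although $\inf_mR_m=2\tau$.

### The generic prior

Han's applications use weights $\lambda(k)\propto e^{-2D_k}$. For $q\ge2$ these need not satisfy (T), and conclusion (ii) can fail for them.

To see this, use these weights in the example above and let $\Pi_{(i,j)}$ be the point mass at $e_{-i}$. Condition (C) holds for large $\tau$. For a fixed $i>C_3$, the point $e_{-i}$ has positive expected posterior mass and lies outside $\mathcal F_{C_3(1,j)}$ for every $j$. But $R_{(1,j)}\to\infty$ as $j\to\infty$.

Our proof does give the other two conclusions for this prior, together with a valid replacement for (ii).

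**Proposition.** *Assume (A), (B1), (B2) and (C), with each $f_k$ a best approximation to $f_0$ in $\mathcal F_k$. Let $\lambda(k)\propto e^{-2D_k}\mathbf 1\{k\ge a\}$. Then, for every $q$, parts (i) and (iii) hold without (T). In addition, for $m\in\mathcal M$ and $y\ge R_m$,*
$$\mathbb E\,\Pi\Big(f\notin\bigcup_{k\ge a:\ D_k\le4\beta y}\mathcal F_k\ \Big|\ X\Big)\le3e^{-y}.$$

*Proof.* Only Step 3 changes. Let $J=\{k\ge a:D_k\le4x\}$ and $S=\bigcup_{k\in J}\mathcal F_k$. By (B2), $\sum_{k\ge a}e^{-D_k}\le2$. Hence $|J|\le2e^{4x}$, and
$$\Pi(S^c)\le e^{2D_m}\sum_{k\ge a:\ D_k>4x}e^{-2D_k}\le2e^{2D_m-4x}\le2e^{-2x}.$$
With (3), this gives the displayed assertion.

For $k\in J$ put $l=k\wedge b$. By (4), $D_l\le4\mathfrak c^2x$. Since $f_l$ is a best approximation, every $f\in\mathcal F_k=\mathcal F_l$ satisfies $d(f,f_l)\le2d(f,f_0)$. For $r^2>4\mathfrak c^2x$, (B1) therefore covers $\{f\in S:d(f,f_0)\le r\}$ by at most $2e^{4x+2\mathfrak c^2x}$ sets of diameter at most $2c_5r$. So (S) holds with $M=7\mathfrak c^2$, and Step 4 applies unchanged. ∎
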